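\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Bry}{\operatorname{Bry}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}

\begin{document}

\title[Curvature decay without mode analysis]{Curvature decay of symmetric 4d steady solitons\\ without mode analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

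\begin{abstract}
We give a short proof of the theorem of Han, Hebbar and \v{S}e\v{s}um on the decay of scalar curvature on symmetric, $\kappa$-noncollapsed, four-dimensional steady Ricci solitons, including the sharp rates. One maximum principle estimate replaces the spectral analysis and the barriers of the earlier proofs.
\end{abstract}

\maketitle

\section{Introduction and main results}

A gradient steady Ricci soliton is a Riemannian manifold $(M,g)$ carrying a function $f$ with
\[
 \Ric_g+\nabla^2f=0.
\]
Pulling $g$ back by the flow of $\nabla f$ produces an eternal Ricci flow, and such flows appear as blow-up limits at singularities. In dimension four, the noncollapsed examples of positive curvature include the rotationally symmetric soliton $\Bry^4$ of Bryant \cite{Bry05}, whose curvature decays linearly, and the $\Z_2\times O(3)$-symmetric solitons of Lai \cite{Lai24}.

Chan, Ma and Zhang \cite{CMZ25} showed that at infinity a soliton of the second kind looks locally like $\sph^2\times\R^2$ or $\Bry^3\times\R$. Hebbar and \v{S}e\v{s}um \cite{HS26} located the second model along two curves, called edges, and left open whether the curvature tends to zero there. Han, Hebbar and \v{S}e\v{s}um \cite[Theorem~1.1]{HHS26} proved that it does, and found the exact rates. The purpose of this paper is to give a much shorter proof of their theorem.

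We normalize by $R+|\nabla f|^2=1$. We call $(M^4,g)$ \emph{$O(3)$-symmetric} if $M$ can be identified with $\R^3\times\R$ so that the standard action of $O(3)$ on $\R^3$ is isometric. The $\Z_2\times O(3)$ symmetry assumed in \cite{HHS26} requires in addition that the reflection of $\R$ be isometric \cite[Definition~2.1]{Lai24}. We do not use the reflection. The axis $\cG=\{0\}\times\R$ is the union of the two edges; see Remark~\ref{rem:edges}.

\begin{theorem}[Decay of the scalar curvature]\label{thm:main}
Let $(M^4,g,f)$ be a complete, $O(3)$-symmetric gradient steady Ricci soliton which is $\kappa$-noncollapsed on all scales and has $\sec\ge0$ and $\Ric>0$. Let $o$ be a critical point of $f$. Then $R(x)\to0$ as $d_g(x,o)\to\infty$. Unless $(M,g)$ is the Bryant soliton, we have moreover
\begin{equation}\label{eq:rates}
 \limsup_{d_g(x,o)\to\infty}\frac{R(x)\,d_g(x,o)}{\log d_g(x,o)}=1,
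 \qquad
 \limsup_{d_g(x,\cG)\to\infty}\frac{R(x)\,d_g(x,\cG)^2}{\log d_g(x,\cG)}=8,
\end{equation}
and hence $R\le C_\sigma(1+d_g(\cdot,\cG))^{-\sigma}$ on $M$ for each $\sigma\in(0,2)$.
\end{theorem}

We deduce this from the shape of the level sets $\Sigma_s=\{\rho=s\}$ of $\rho:=f(o)-f$. The following statement is also known \cite{MMS26,HHS26}, and we prove it from the beginning.

\begin{theorem}[Shape of the level sets]\label{thm:shape}
Let $(M,g,f)$ be as in Theorem~\ref{thm:main} and not the Bryant soliton. There is an integral curve $q_s\in\Sigma_s$ of $\nabla\rho/|\nabla\rho|^2$ with the following property. Write
\[
 g|_{\Sigma_s}=dz^2+F^2g_{\sph^2},\qquad -d_-(s)<z<d_+(s),
\]
with $z(q_s)=0$. Then, as $s\to\infty$ and uniformly in $z$,
\[
 d_\pm(s)=(2+o(1))\sqrt{s\log s},\qquad F^2=2s-\frac{z^2}{2\log s}+o(s).
\]
\end{theorem}

The proof in \cite{HHS26} follows Angenent, Brendle, Daskalopoulos and \v{S}e\v{s}um \cite{ABDS22} and Ma, Mahmoudian and \v{S}e\v{s}um \cite{MMS26}. It localizes with Brendle's barriers \cite{Bre20}, expands $F$ in Hermite polynomials, and proves that either the neutral or the positive modes dominate. It excludes the positive modes with a further barrier, and takes the sharp asymptotics from \cite[Section~5]{MMS26}. More recently, Deng \cite{Den26} and Fang \cite{F26b} obtained the decay and the first rate in \eqref{eq:rates} with no symmetry assumption, as a step in their classification theorems; both start from the $O(3)$ action constructed in \cite{F26a}. Xiao \cite{X26} treated $O(n-1)$-symmetric solitons in all dimensions. These three proofs also pass through the dichotomy of modes and the analysis of \cite{MMS26}. Bamler and Lai \cite{BL26} have developed a general mode analysis for asymptotically cylindrical Ricci flows.

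We use none of these results. Our inputs are the qualitative theorem of \cite{CMZ25}, stated as Theorem~\ref{thm:CMZ}, and basic properties of the Bryant soliton.

\medskip
\noindent\textbf{Outline of the paper.}
Let $u=F^2/2$. We study $h=-\Delta_Nu$, where $N$ is the orbit space. The unstable modes of the cylinder are the affine perturbations of $u$, and $h$ does not see them. This is why no dichotomy arises.

Section~\ref{sec:setting} contains the preliminaries. In Section~\ref{sec:gradient} we show that $h$ solves an exact elliptic equation with a quadratic source. If $\delta$ denotes the size of the slope $F_z$, a Bernstein estimate then gives $h=O(\delta^2)$ and $\sqrt\rho\,|\nabla h|=o(\delta^3)$. So $h$ is almost constant on the natural length scale $\sqrt s/\delta$. In Section~\ref{sec:shape} we conclude that $u$ is close to a parabola on $\Sigma_s$. Along $q_s$ the equation for $h$ becomes $s\,h'\approx-2h^2$, which yields Theorem~\ref{thm:shape}. In Section~\ref{sec:properties} we deduce Theorem~\ref{thm:main}. Appendix~\ref{sec:appendix} contains two calculus lemmas.

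Several ideas are borrowed. The maximum principle was applied to the second derivative of the squared radius in \cite{ADS20,BDS21}, to prove concavity. Interpolation with a small loss of exponent is a standard device, used for instance in \cite{CM15}. The supremum $\bar a$ in Section~\ref{sec:shape}, and the recovery of the tip curvature from the growth of length, come from \cite{ABDS22}. Versions of the lemmas in Section~\ref{sec:setting} appear in \cite{MMS26,F26b}, and Section~\ref{sec:properties} otherwise follows \cite[Section~6]{HHS26}.

\medskip
\noindent\textbf{Statement on the use of AI.}
The argument was found, and the text written, by an AI system.

\section{Setting and preliminaries}\label{sec:setting}

Since $R\to0$ at infinity on $\Bry^4$, we assume from now on that $(M,g,f)$ is as in Theorem~\ref{thm:shape}. The letters $c,C$ denote positive constants, which may depend on the soliton and on parameters such as $\theta$ that have been fixed.

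Put $X=\nabla\rho$ and $n=X/|X|$. The soliton identities read
\begin{equation}\label{eq:soliton}
 \nabla^2\rho=\Ric,\qquad R+|X|^2=1,\qquad \nabla R=-2\Ric(X),\qquad \Delta R+XR=-2|\Ric|^2.
\end{equation}
Thus $\rho$ is strictly convex and proper, $R$ decreases along the flow lines of $X$, and $c\le|X|\le1$ on $\{\rho\ge1\}$. Isometries preserve $\rho$, because the difference of two potentials has a parallel gradient, which vanishes since $\Ric>0$.

\subsection{The orbit space}
Let $N=\{(x_1,0,0,x_4):x_1\ge0\}$. Its double is the fixed set of a circle in $O(3)$, so it is a totally geodesic plane. The boundary of $N$ is the geodesic $\cG$, which passes through $o$. Off $\cG$ we have $g=g_N+F^2g_{\sph^2}$. Let $K$ be the Gauss curvature of $N$, and set
\[
 u=\tfrac12F^2,\qquad P=|\nabla F|^2,\qquad B=-F\,\nabla^2F|_{TN},\qquad k=\operatorname{tr}B,\qquad h=-\Delta_Nu=k-P.
\]
The plane $TN$, the plane spanned by a unit vector $w\in TN$ and an orbit direction, and the orbit plane have curvatures $K$, $B(w,w)/F^2$ and $(1-P)/F^2$. Hence $K\ge0$, $B\ge0$ and $P\le1$. On the orbits, the Hessian of an invariant function $\phi$ is $\langle\nabla F,\nabla\phi\rangle F^{-1}g$. In particular $h=P-F\Delta F$. If $\lambda$ is the Ricci eigenvalue of the orbit directions, then
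\begin{equation}\label{eq:ricci}
 \Ric|_{TN}=Kg_N+B/u,\qquad Xu=F^2\lambda=1+h.
\end{equation}

The curve $\gamma_s=N\cap\Sigma_s$ is an arc joining the two \emph{tips} $p_s^\pm\in\cG$. Let $z$ be arclength on $\gamma_s$ and $e=\partial_z$. The geodesic curvature of $\gamma_s$ is $\Ric(e,e)/|X|$, so
\begin{equation}\label{eq:zz}
 \phi_{zz}=\nabla^2\phi(e,e)-\Ric(e,e)\,|X|^{-2}X\phi.
\end{equation}
Since $XF>0$, we get $F_{zz}<-B(e,e)/F\le0$. Thus \emph{$F$ is concave on $\gamma_s$}.

The flow of $X/|X|^2$ moves the curves $\gamma_s$ into one another, and along it
\begin{equation}\label{eq:flow}
 \partial_su=\frac{1+h}{|X|^2},\qquad \partial_s(dz)=\frac{\Ric(e,e)}{|X|^2}\,dz.
\end{equation}
The Gauss--Bonnet formula on the double of $N$ gives $\int_{N\cap\{\rho\le s\}}K+\int_{\gamma_s}\Ric(e,e)|X|^{-1}dz=\pi$. Therefore
\begin{equation}\label{eq:GB}
 \int_NK\le\pi,\qquad \operatorname{length}(\gamma_s)\le Cs\quad\text{for }s\ge1.
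\end{equation}

\subsection{Limits at infinity}
The soliton $\Bry^3$ has a metric $d\tau^2+\varphi(\tau)^2g_{\sph^2}$ of positive curvature, with $\varphi'>0$ and $\varphi\to\infty$. Its scalar curvature decreases to zero as $\tau\to\infty$ \cite{Bry05}. If the scalar curvature is $1$ at the tip, then \eqref{eq:soliton} gives $\int_0^\infty\Ric(\partial_\tau,\partial_\tau)\,d\tau=1$.

\begin{theorem}[{\cite[Theorems 1.2, 4.1, 5.2 and Corollary 5.4]{CMZ25}}]\label{thm:CMZ}
Let $(M^4,g,f)$ be a complete gradient steady soliton with $\sec\ge0$ and $\Ric>0$ that is $\kappa$-noncollapsed on all scales and is not the Bryant soliton. Then every divergent sequence $x_j$ has a subsequence along which $(M,R(x_j)g,x_j)$ converges smoothly to $\sph^2\times\R^2$ or to $\Bry^3\times\R$, scaled to have scalar curvature $1$ at the base point.
\end{theorem}

Noncollapsing is expressed in \cite{CMZ25} through the Nash entropy; the two notions agree here by \cite[Theorem~1.13]{MZ21}. We call the limit the \emph{model} along $x_j$.

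\begin{lemma}\label{lem:limits}
We have $RF^2\le C$ on $M$. In Theorem~\ref{thm:CMZ}, the functions $R(x_j)u$ converge smoothly along a further subsequence. The limit is $1$ on $\sph^2\times\R^2$, and is $\varphi^2/2$ on $\Bry^3\times\R$.
\end{lemma}

\begin{proof}
Suppose $RF^2(x_j)\to\infty$. As $P\le1$, the rescaled radius tends to infinity uniformly on bounded sets. The field of orbit planes has sectional curvature at most $F^{-2}$ and covariant derivative $O(F^{-1})$. So it subconverges to a parallel field of planes with zero curvature. The model must then be $\sph^2\times\R^2$, and these planes are tangent to $\R^2$. Hence $K/R\to1/2$ and $|\nabla R|=o(R^{3/2})$ at $x_j$. This is impossible, since $R\le1$ and $K\le\Ric(n,n)\le C|\nabla R|$.

The standard generators $Y_1,Y_2,Y_3$ of the action satisfy $\sum|Y_i|^2=4u$ and $\sum|\nabla Y_i|^2=2+4P$. In the rescaled metrics, their $1$-jets at $x_j$ are therefore bounded and do not all tend to zero. Since $\nabla^2Y_i=\Rm*Y_i$, they subconverge smoothly. The limits define a nonzero homomorphism from $\mathfrak{so}(3)$ to the Killing algebra of the model. For both models this algebra is the direct sum of $\mathfrak{so}(3)$ and a solvable algebra. So the homomorphism is an automorphism of the first summand, and an automorphism does not change $\sum|Y_i|^2$.
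\end{proof}

\begin{remark}\label{rem:edges}
Since $u=0$ on $\cG$, the model along $\cG$ is $\Bry^3\times\R$, based at the tip. The two halves of $\cG$ are flow lines of $X$. The edges of \cite{HS26} are the only two flow lines with this model, so their union is $\cG$.
\end{remark}

For $\theta\in(0,\frac12]$ let
\[
 \Omega_\theta=\{u\ge\theta\rho,\ \rho\ge1\}.
\]
By concavity, $\gamma_s\cap\Omega_\theta$ is connected.

\begin{lemma}\label{lem:cyl}
The model along any divergent sequence in $\Omega_\theta$ is $\sph^2\times\R^2$. Moreover $\max_{\gamma_s}u=(1+o(1))s$.
\end{lemma}

\begin{proof}
We have $Xu\le F^2R\le C$, so $u\le C(1+\rho)$ on $M$. Let $x_j\in\Omega_\theta$ diverge and put $R_j=R(x_j)$. Then $R_j\rho(x_j)\le C/\theta$, and so $R_j\to0$. On the ball of radius $\Lambda R_j^{-1/2}$ about $x_j$,
\[
 R_ju\le CR_j\bigl(1+\rho(x_j)+\Lambda R_j^{-1/2}\bigr)\le C/\theta+o(1),
\]
with $C$ independent of $\Lambda$. The limit of $R_ju$ is thus bounded, which excludes $\Bry^3\times\R$. In particular $h\to0$ and $|X|\to1$ at infinity in $\Omega_\theta$, so \eqref{eq:flow} gives
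\begin{equation}\label{eq:speed}
 \partial_su=1+o(1)\quad\text{on }\Omega_\theta.
\end{equation}

The function $U(s)=\max_{\gamma_s}u$ is increasing, and $U'$ is the value of $\partial_su$ at the maximum point. At that point $F_z=0$, so $P=(Xu)^2/(2U|X|^2)\le C(Xu)^2$ for $s\ge1$. Since also $Xu=1+k-P\ge1-P$, we get $U'\ge c$. So the maximum points lie in some $\Omega_\theta$, and \eqref{eq:speed} gives $U'\to1$.
\end{proof}

By \eqref{eq:speed}, a flow line that starts in $\Omega_\theta$ on a sufficiently high level stays in $\Omega_\theta$. We fix such a flow line $q_s\in\gamma_s\cap\Omega_{1/2}$. It satisfies $u(q_s)=(1+o(1))s$.

The two lemmas also show that, at infinity in $\Omega_\theta$,
\begin{equation}\label{eq:small}
 Ru\to1,\qquad |\nabla F|+\sqrt\rho\,|\nabla^2F|+|h|+\sqrt\rho\,|\nabla h|\to0.
\end{equation}
Call a tensor $T$ \emph{tame} if $|\nabla^jT|\le C_j\rho^{-j/2}$ on every $\Omega_\theta$, for all $j\ge0$. By smooth convergence, scale-invariant expressions in $g$ and $F$, such as $\nabla F$, $h$ and $u\Ric$, are tame. So are $u/\rho$ and $\rho/u$, by \eqref{eq:soliton}. Finally $2\Ric(X,X)=\Delta R+2|\Ric|^2=O(\rho^{-2})$ on $\Omega_\theta$. Together with \eqref{eq:ricci}, this gives
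\begin{equation}\label{eq:normal}
 K=O(\rho^{-2}),\qquad B(n,n)=O(\rho^{-1}),\qquad \partial_nF=O(\rho^{-1/2})\qquad\text{on }\Omega_\theta.
\end{equation}

\section{A gradient estimate on the cylindrical region}\label{sec:gradient}

\subsection{The size of the slope}
For large $s$ define
\[
 \mu(s)=\max_{\gamma_s\cap\Omega_{1/2}}|F_z|,\qquad \delta(s)=\sup_{s'\ge s}\mu(s').
\]
Then $\delta$ is nonincreasing and tends to zero. At a point of $M$, we write $\delta$ for $\delta(\rho)$. The next lemma says that $\delta$ controls the slope on every $\Omega_\theta$.

\begin{lemma}\label{lem:slope}
For large $s$ we have $\delta(s)\ge cs^{-1/2}$ and $\delta(s)\le C\delta(2s)$, and $|\nabla F|\le C\delta$ on $\gamma_s\cap\Omega_\theta$.
\end{lemma}

\begin{proof}
On $\gamma_s\cap\Omega_{1/2}$ the function $F$ varies by at least $c\sqrt s$, over a length at most $Cs$ by \eqref{eq:GB}. This gives the first bound. In view of \eqref{eq:normal}, the other two follow once we show that $|F_z|\le C\mu(2s)$ on $\gamma_s\cap\Omega_\theta$.

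By concavity it suffices to check this at an endpoint $x$, where $u=\theta s$. Consider the arc that continues outward from $x$ until $u=\theta s/2$, and let $\ell$ be its length. Concavity gives $|F_z(x)|\le C\sqrt s/\ell$. Flow this arc to the level $2s$. It stays in $\Omega_{\theta/2}$, where $\Ric\le C/\rho$, so by \eqref{eq:flow} its final length is at most $C\ell$. By \eqref{eq:speed}, $u$ increases by $(1+o(1))s$ at each point. So the final arc lies in $\Omega_{1/2}$, and $F$ varies on it by at least $c\sqrt s$. Hence $c\sqrt s\le C\ell\mu(2s)$.
\end{proof}

We write $T=O(\delta^{\alpha-})$ if, for every $\theta$ and every $\beta<\alpha$, we have $|T|\le C\delta^\beta$ on $\Omega_\theta$ outside a compact set. The notation $O(\delta^\alpha)$ also allows $\beta=\alpha$.

\begin{lemma}\label{lem:interp}
If $T$ is tame and $T=O(\delta^{\alpha-})$ with $\alpha>0$, then the same is true of $\sqrt\rho\,\nabla T$.
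\end{lemma}

\begin{proof}
Tameness is clear. A geodesic of length $c\sqrt s$ starting in $\Sigma_s\cap\Omega_\theta$ stays in $\Omega_{\theta/2}\cap\{\rho\ge s/2\}$, because $|\nabla F|,|\nabla\rho|\le1$. On this set $\delta\le C\delta(s)$. Parametrize the geodesic by $[0,1]$, and apply Lemma~\ref{lem:LK} with $m$ large to the components of $T$ in a parallel frame.
\end{proof}

\subsection{The equation for \texorpdfstring{$h$}{h}}
Let
\[
 L=\Delta+X,\qquad \cL=L-4\langle\nabla\log F,\nabla\,\cdot\,\rangle.
\]
By \eqref{eq:soliton} and \eqref{eq:ricci}, we have $L\rho=1$ and $Lu=1+2P$. Since $\Ric=\nabla^2\rho$, the Bochner formula for $L$ has no curvature term:
\begin{equation}\label{eq:bochner}
 L\langle\nabla\phi,\nabla\psi\rangle=2\langle\nabla^2\phi,\nabla^2\psi\rangle+\langle\nabla L\phi,\nabla\psi\rangle+\langle\nabla\phi,\nabla L\psi\rangle.
\end{equation}

\begin{proposition}\label{prop:equation}
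On $M\setminus\cG$ we have $\cL h=-\Psi$, where
\begin{equation}\label{eq:Psi}
 \Psi=2K(k+P)+\frac2u\Bigl(|B|^2+B(\nabla F,\nabla F)\Bigr).
\end{equation}
The function $\rho\Psi$ is tame, and $0\le\rho\Psi\le C(|h|+\delta^2)^2$ on $\Omega_\theta$ outside a compact set.
\end{proposition}

\begin{proof}
As $1+h=\langle\nabla\rho,\nabla u\rangle$, formula \eqref{eq:bochner} gives $Lh=2\langle\Ric,\nabla^2u\rangle+2XP$. From $XF=(1+h)/F$ we get $\nabla(XF)=\nabla h/F-\lambda\nabla F$, and so
\[
 XP=2\nabla^2F(X,\nabla F)=2\langle\nabla h,\nabla\log F\rangle-2\lambda P-2\Ric(\nabla F,\nabla F).
\]
Hence $\cL h=-\Psi$ with
\[
 \Psi=4\lambda P+4\Ric(\nabla F,\nabla F)-2\langle\Ric,\nabla^2u\rangle.
\]
Since $u\lambda=(1+h)/2$, this shows that $\rho\Psi$ is tame. Now $\nabla^2u$ equals $dF\otimes dF-B$ on $TN$ and $Pg$ on the orbits. Therefore $\Psi=2\langle\Ric|_{TN},B+dF\otimes dF\rangle$, which is \eqref{eq:Psi} by \eqref{eq:ricci}. The bound follows from $|B|\le k=h+P$, from \eqref{eq:normal}, and from $P+\rho^{-1}\le C\delta^2$.
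\end{proof}

The following Bernstein estimate is the main step of the paper.

\begin{proposition}\label{prop:bernstein}
If $\rho^{3/2}\nabla\Psi=O(\delta^{\alpha-})$ with $0<\alpha\le5$, then $\sqrt\rho\,\nabla h=O(\delta^{\alpha-})$.
\end{proposition}

\begin{proof}
Fix $\theta$, let $s$ be large, and put
\[
 t=\rho+s,\qquad \eta=\frac ut-\frac\theta4,\qquad D=\{\eta>0\},\qquad w=|\nabla h|^2,\qquad Z=\eta^{20}\,t\,w.
\]
Since $u\le C(1+\rho)$, we have $D\subset\Omega_{\theta/4}\cap\{\rho\ge cs\}$. So on $D$ the functions $t$, $\rho$ and $u$ are comparable, and $\delta\le C\delta(s)$. In this proof, $o(\cdot)$ refers to $s\to\infty$, uniformly on $D$.

We have $\cL t=1-4\lambda=1+o(1)$ and $\cL u=1-2P=1+o(1)$. It follows that
\[
 \cL\eta=\frac{1-u/t+o(1)}t.
\]
Where $u/t\le1/2$, this is positive. Elsewhere $\eta\ge1/4$, and $u/t\le1+o(1)$ by Lemma~\ref{lem:cyl}. In both cases $\cL\eta/\eta\ge-o(1/t)$. Lemma~\ref{lem:slope} gives $|\nabla\eta|^2\le C\delta(s)^2/t$. By \eqref{eq:bochner} and \eqref{eq:small},
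\[
 \cL w=2|\nabla^2h|^2+8\,\nabla^2\log F(\nabla h,\nabla h)-2\langle\nabla h,\nabla\Psi\rangle\ge-o(1/t)\,w-2|\nabla h||\nabla\Psi|.
\]

On $D$ we have $\eta\le1$ and $tw\le1$. The function $Z$ vanishes on $\partial D$ and tends to zero at infinity by \eqref{eq:small}. Unless it vanishes identically, it has a positive maximum in $D$. If $\eta^2\le\delta(s)$ at the maximum point, then $Z\le\delta(s)^{10}$. Otherwise $|\nabla\log\eta|^2\le C\delta(s)/t=o(1/t)$ there. As $|\nabla\log t|\le1/t$ and $\nabla\log Z=0$, we also have $|\nabla\log w|^2=o(1/t)$. Consequently
\[
 0\ge\cL\log Z=20\,\frac{\cL\eta}\eta+\frac{\cL t}t+\frac{\cL w}w-o(1/t)\ge\frac{1-o(1)}t-\frac{2|\nabla\Psi|}{|\nabla h|},
\]
so $|\nabla h|\le3t|\nabla\Psi|$ at that point. In either case,
\[
 \sup_DZ\le\delta(s)^{10}+9\sup_Dt^3|\nabla\Psi|^2\le C\delta(s)^{2\beta}\qquad\text{for each }0<\beta<\alpha.
\]
Since $\eta\ge\theta/4$ on $\Sigma_s\cap\Omega_\theta$, the proposition follows.
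\end{proof}

\subsection{Iteration}

\begin{proposition}\label{prop:iteration}
We have
\[
 h=O(\delta^2),\qquad u_{zz}+h=O(\delta^{3-}),\qquad \sqrt\rho\,\nabla h=O(\delta^{4-}),\qquad \rho\,Xh=O(\delta^{4-}).
\]
\end{proposition}

\begin{proof}
Proposition~\ref{prop:equation}, Lemma~\ref{lem:interp} applied to $\rho\Psi$, and Proposition~\ref{prop:bernstein} show that, for $0<\alpha\le2$,
\begin{equation}\label{eq:step}
 h=O(\delta^{\alpha-})\quad\Longrightarrow\quad\sqrt\rho\,\nabla h=O(\delta^{2\alpha-}).
\end{equation}
Lemma~\ref{lem:interp} applied to $\nabla F$ gives $h=P-F\Delta F=O(\delta^{1-})$. So we may start with $\alpha=1$.

By \eqref{eq:zz} and the identity $\nabla^2u(X,X)=Xh-\Ric(X,\nabla u)$,
\[
 |X|^2(u_{zz}+h)=\Ric(X,\nabla u)-\Ric(e,e)\,Xu-Xh.
\]
Here $\rho\Ric|_{TN}=O(\delta^{1-})$ by \eqref{eq:ricci} and \eqref{eq:normal}, and $|\nabla u|\le C\delta\sqrt\rho$. Using \eqref{eq:step} and $\rho^{-1/2}\le C\delta$, we get $u_{zz}+h=O(\delta^{3-})$.

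Let $x\in\gamma_s\cap\Omega_\theta$. If $\ell\le c/\delta$, then by Lemma~\ref{lem:slope} an arc of $\gamma_s$ of length $\ell\sqrt s$ starting at $x$ stays in $\Omega_{\theta/2}$. On this arc $|u_z|\le C\delta\sqrt s$, so $|u_{zz}|\le C\delta/\ell$ at one of its points. Thus, if $h=O(\delta^{\alpha-})$, then \eqref{eq:step} gives
\[
 |h(x)|\le C\delta/\ell+\ell\,O(\delta^{2\alpha-})+O(\delta^{3-}).
\]
Taking $\alpha=1$ and $\ell=\delta^{-1/2}$ gives $h=O(\delta^{3/2-})$. Taking $\alpha=3/2$ and $\ell=c/\delta$ gives $h=O(\delta^{2-})$. Taking $\alpha=2$ and $\ell=c/\delta$ gives $h=O(\delta^2)$.

The bound for $\nabla h$ is now \eqref{eq:step}. The bound for $Xh$ follows from
\begin{equation}\label{eq:Xh}
 Xh=-\Psi-\Delta h+4\langle\nabla h,\nabla\log F\rangle
\end{equation}
and Lemma~\ref{lem:interp} applied to $\sqrt\rho\,\nabla h$.
\end{proof}

One more step identifies the leading term of $Xh$. Its hypothesis will be verified in Proposition~\ref{prop:a}.

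\begin{proposition}\label{prop:ode}
Suppose that $\delta(s)\ge c/\log s$ for large $s$. Then
\[
 \rho\,Xh=-\frac{2\rho}u\,(h+P)(h+2P)+O(\delta^{5-}).
\]
\end{proposition}

\begin{proof}
Let $\Psi_0=2k(k+P)/u$, where $k=h+P$. Since $B\ge0$, the estimates \eqref{eq:normal} give $B=k\,e\otimes e+O(\rho^{-1/2})$ and $\nabla F=F_ze+O(\rho^{-1/2})$. So by \eqref{eq:Psi}, the tame function $\rho(\Psi-\Psi_0)$ is $O(\rho^{-1/2})$, and hence $O(\delta^5)$. By Lemma~\ref{lem:interp}, $\rho^{3/2}\nabla(\Psi-\Psi_0)=O(\delta^{5-})$.

Next, $k$ and $P$ are $O(\delta^2)$. Since $\nabla P=-2B(\nabla F)/F$, both $\sqrt\rho\,\nabla P$ and $\sqrt\rho\,\nabla k$ are $O(\delta^3)$. Also $\sqrt\rho\,\nabla\log u=O(\delta)$. Hence $\rho^{3/2}\nabla\Psi_0=O(\delta^5)$.

Proposition~\ref{prop:bernstein} now gives $\sqrt\rho\,\nabla h=O(\delta^{5-})$, and Lemma~\ref{lem:interp} gives $\rho\Delta h=O(\delta^{5-})$. The claim follows from \eqref{eq:Xh}.
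\end{proof}

\section{The level sets are asymptotically parabolic}\label{sec:shape}

Let $s_j\to\infty$, $\delta_j=\delta(s_j)$ and $x_j\in\gamma_{s_j}\cap\Omega_{1/2}$. Let $v_j(y)$ be the value of $u/s_j$ at the point of $\gamma_{s_j}$ whose signed arclength from $x_j$ is $y\sqrt{s_j}/\delta_j$. Note that $v_j'=FF_z/(\delta_j\sqrt{s_j})$ and $v_j''=u_{zz}/\delta_j^2$. After passing to a subsequence, the bounded sequences $v_j(0)$, $v_j'(0)$ and $h(x_j)/\delta_j^2$ have limits $v_0\ge1/2$, $v_1$ and $b$. Put
\[
 v(y)=v_0+v_1y-\tfrac12by^2,
\]
and let $I$ be the component of $\{v>0\}$ containing $0$.

\begin{lemma}\label{lem:parabola}
We have $v_j\to v$ in $C^2_{\rm loc}(I)$, and $v\le1$ on $I$. If $v$ is not constant, then $b>0$, and the endpoints of the domain of $v_j$ converge to those of the bounded interval $I$.
\end{lemma}

\begin{proof}
For each $\theta$, Proposition~\ref{prop:iteration} gives
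\begin{equation}\label{eq:vj}
 v_j''(y)=-b+o(1)(1+|y|)\quad\text{on the interval }\{v_j\ge\theta\}.
\end{equation}
Given a compact interval $J\subset I$ containing $0$, choose $\theta<\min_Jv$. Integrating \eqref{eq:vj} shows that $v_j-v\to0$ in $C^2$ on $J\cap\{v_j\ge\theta\}$. For large $j$ this set therefore contains no point with $v_j=\theta$, so it is all of $J$. Lemma~\ref{lem:cyl} gives $v\le1$ on $I$.

If $v$ were nonconstant with $b\le0$, it would increase without bound on one side of $0$. So $b>0$. Finally, let $y\in I$ be close to an endpoint of $I$. The concave function $\sqrt{v_j}$ lies below its tangent line at $y$, so its domain ends within distance $2v_j(y)/|v_j'(y)|$ of $y$. The limit $2v(y)/|v'(y)|$ tends to zero as $y$ approaches the endpoint.
\end{proof}

Set
\[
 a(s)=h(q_s),\qquad \bar a(s)=\sup_{s'\ge s}a(s').
\]

\begin{lemma}\label{lem:compare}
As $s\to\infty$ we have $F_z(q_s)=o(\delta(s))$ and $c\,\delta(s)^2\le\bar a(s)\le C\delta(s)^2$.
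\end{lemma}

\begin{proof}
Take $x_j=q_{s_j}$. Then $v_0=1$, and $v\le1$ forces $v_1=0$. This proves the first assertion. The upper bound for $\bar a$ follows from Proposition~\ref{prop:iteration}.

For the lower bound, consider any levels $s_j\to\infty$ with $\mu(s_j)\ge\delta_j/2$, and take $x_j$ with $|F_z(x_j)|=\mu(s_j)$. Then $|v_1|\ge1/2$. So $b>0$, and the domains of the $v_j$ are uniformly bounded. The estimate for $\nabla h$ on $\gamma_{s_j}\cap\Omega_{1/2}$ then gives $a(s_j)/\delta_j^2\to b>0$ along the subsequence. It follows that $a(s)\ge c\,\mu(s)^2$ for all large $s$ with $\mu(s)\ge\delta(s)/2$. Given any large $s$, choose $s'\ge s$ with $\mu(s')\ge\delta(s)/2\ge\delta(s')/2$. Then $\bar a(s)\ge a(s')\ge c\,\delta(s)^2/4$.
\end{proof}

\begin{proposition}\label{prop:a}
We have $a(s)=\bar a(s)$ for large $s$, and $a(s)=(1+o(1))/(2\log s)$.
\end{proposition}

\begin{proof}
We have $a'=Xh/|X|^2$ at $q_s$. So $|sa'|\le\bar a^{3/2}$ for large $s$, by Proposition~\ref{prop:iteration} and Lemma~\ref{lem:compare}. The function $\bar a$ is positive and locally Lipschitz, and almost everywhere $\bar a'$ equals $0$ or $a'$. Hence $(\bar a^{-1/2})'\le1/(2s)$, which gives $\delta(s)\ge c/\log s$.

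Proposition~\ref{prop:ode} therefore applies. At $q_s$ we have $u/s\to1$ and $P=F_z^2+O(1/s)=o(\delta^2)$. Thus
\begin{equation}\label{eq:a}
 s\,a'=-2a^2+o(\bar a^2).
\end{equation}
Suppose $\bar a(s)>a(s)$ for some large $s$. Since $a\to0$, the supremum $\bar a(s)$ is attained at some $s'>s$. There $a'=0$ and $a=\bar a>0$, contrary to \eqref{eq:a}. So $a=\bar a$ for large $s$, and \eqref{eq:a} becomes $(1/a)'=(2+o(1))/s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Take any $s_j\to\infty$ and $x_j=q_{s_j}$. Then $v=1-by^2/2$, where $b=\lim a(s_j)/\delta_j^2>0$ by Lemma~\ref{lem:compare} and Proposition~\ref{prop:a}. By Lemma~\ref{lem:parabola}, the endpoints of the domain of $v_j$ tend to $\pm\sqrt{2/b}$. Since $v_j$ is monotone near these endpoints, $v_j-v\to0$ uniformly on the whole domain. Every sequence of levels has such a subsequence, so
\[
 d_\pm(s)=(1+o(1))\sqrt{2s/a(s)},\qquad u=s-\tfrac12a(s)z^2+o(s).
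\]
Now insert the value of $a(s)$ from Proposition~\ref{prop:a}.
\end{proof}

\section{Curvature of the soliton}\label{sec:properties}

\begin{proposition}\label{prop:tips}
Both $R(p_s^\pm)$ and $\max_{\Sigma_s}R$ are equal to $(1+o(1))\,s^{-1}\log s$.
\end{proposition}

\begin{proof}
Fix a sign and write $p_s=p_s^\pm$, $d=d_\pm$ and $r(s)=R(p_s)^{1/2}$. The function $r$ is decreasing. By \eqref{eq:flow},
\begin{equation}\label{eq:dprime}
 d'(s)=\int\Ric(e,e)\,|X|^{-2}\,dz,
\end{equation}
where the integral is over the arc of $\gamma_s$ between $q_s$ and $p_s$.

By Lemma~\ref{lem:limits}, $(M,r^2g,p_s)$ converges to $\Bry^3\times\R$, based at the tip. We have $rd\to\infty$, because the model along $q_s$ is the cylinder. The curve $\gamma_s$ leaves $p_s$ orthogonally to $\cG$, whose direction is the kernel of $\nabla^2u$. So in the limit its initial direction is tangent to $\Bry^3$. Its rescaled geodesic curvature is $O(r)$ on bounded sets. In particular $\Ric(e,e)\ge r^2/4$ on an initial arc of length $c/r$, and \eqref{eq:dprime} gives $d'\ge cr$. Since $d=o(s)$ by Theorem~\ref{thm:shape}, we conclude that $r\to0$. Hence the rescaled curves $\gamma_s$ converge to a radial geodesic of $\Bry^3$.

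Fix a large $\Lambda$. Call the arc of $\gamma_s$ of length $\Lambda/r$ starting at $p_s$ the \emph{cap}, and let $y_s$ be its other endpoint. On the cap, $R\le(1+o(1))r^2$. Moreover
\begin{equation}\label{eq:cap}
 rF(y_s)\to\varphi(\Lambda),\qquad \frac1r\int_{\rm cap}\Ric(e,e)\,dz\to\int_0^\Lambda\Ric_{\Bry^3}(\partial_\tau,\partial_\tau)\,d\tau.
\end{equation}
Between the two caps, concavity gives $F\ge\min_\pm F(y_s^\pm)$. If $\Lambda$ is large, it follows that $R\le CF^{-2}\le\max_\pm R(p_s^\pm)$ there. Thus
\begin{equation}\label{eq:max}
 \max_{\Sigma_s}R=(1+o(1))\max_\pm R(p_s^\pm).
\end{equation}
In particular, $R\to0$ and $|X|\to1$ at infinity.

Between $q_s$ and $y_s$ we have $F\ge F(y_s)/2$, since $F(q_s)=(1+o(1))\max_{\gamma_s}F$. By \eqref{eq:ricci} and \eqref{eq:zz}, $\Ric(e,e)\le K-2F_{zz}/F$. As $|F_z|\le1$, the integral of $\Ric(e,e)$ between $q_s$ and $y_s$ is at most $\int_{\gamma_s}K\,dz+8/F(y_s)$. Insert this and \eqref{eq:cap} into \eqref{eq:dprime}, and let $\Lambda\to\infty$. We obtain
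\[
 (1-o(1))\,r\le d'\le(1+o(1))\,r+2\int_{\gamma_s}K\,dz.
\]
The last term is integrable in $s$, by the coarea formula and \eqref{eq:GB}. Hence
\[
 \int_1^sr=(1+o(1))\,d(s)=(2+o(1))\sqrt{s\log s}.
\]
Lemma~\ref{lem:density} and \eqref{eq:max} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:tips} shows that $R\to0$ at infinity. Since $|X|\le1$ and $|X|\to1$, integration along flow lines gives $\rho/d_g(\cdot,o)\to1$. The first rate in \eqref{eq:rates} now follows from Proposition~\ref{prop:tips}.

For the upper bound in the second rate, let $x_j\in N$ satisfy $D_j:=d_g(x_j,\cG)\to\infty$, and put $s_j=\rho(x_j)$ and $R_j=R(x_j)$. If $R_jD_j^2$ is bounded, the quotient in \eqref{eq:rates} tends to zero. So we may assume $R_jD_j^2\to\infty$. Since $F$ is concave along the geodesics of $N$, the geodesic in the direction $-\nabla F$ reaches $\cG$ within length $F/|\nabla F|$. If the model along $x_j$ were $\Bry^3\times\R$, where $\varphi'>0$, this would bound $R_jD_j^2$. So the model is the cylinder, and $R_jF(x_j)^2\to2$.

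Let $\zeta_j\ge D_j$ be the arclength from $x_j$ to the tip on the same side of $q_{s_j}$. Concavity on $\gamma_{s_j}$ gives $F(x_j)/\zeta_j\ge F(q_{s_j})/d_\pm(s_j)$. By Theorem~\ref{thm:shape},
\[
 R_jD_j^2\le(2+o(1))\frac{d_\pm(s_j)^2}{F(q_{s_j})^2}=(4+o(1))\log s_j.
\]
On the other hand $D_j^2\ge1/R_j\ge s_j/(2\log s_j)$ for large $j$, so $\log D_j\ge(\frac12-o(1))\log s_j$. The upper limit is therefore at most $8$.

It is attained along $q_s$. Indeed $R(q_s)=(1+o(1))/s$ by \eqref{eq:small}, and $d_g(q_s,\cG)\le d_+(s)$. So a shortest path from $q_s$ to $\cG$ stays in $\{\rho\ge s'\}$, where $s'=s-d_+(s)=(1+o(1))s$. Since $\nabla^2\rho>0$, projecting this set onto $\Sigma_{s'}$ along flow lines does not increase lengths. The projected path joins $q_{s'}$ to a tip, so its length is at least $\min_\pm d_\pm(s')$. Thus $d_g(q_s,\cG)=(2+o(1))\sqrt{s\log s}$, and the quotient in \eqref{eq:rates} tends to $8$ along $q_s$.

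The last assertion of the theorem follows from the second rate and $R\le1$.
\end{proof}

\appendix

\section{Two auxiliary results}\label{sec:appendix}

\begin{lemma}\label{lem:LK}
Let $m\ge2$ and $0<\varepsilon\le1$. If $|\phi|\le\varepsilon$ and $|\phi^{(m)}|\le1$ on $[0,1]$, then $|\phi'(0)|\le C_m\varepsilon^{1-1/m}$.
\end{lemma}

\begin{proof}
The Taylor polynomial of $\phi$ at $0$ of degree $m-1$ is bounded by $2\varepsilon$ on $[0,\varepsilon^{1/m}]$. Rescale this interval to $[0,1]$. All norms on polynomials of degree less than $m$ are equivalent, so $\varepsilon^{1/m}|\phi'(0)|\le C_m\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:density}
If $r$ is nonincreasing and $\int_1^sr=(2+o(1))\sqrt{s\log s}$, then $r(s)=(1+o(1))\sqrt{s^{-1}\log s}$.
\end{lemma}

\begin{proof}
For small $\varepsilon>0$, the value $r(s)$ lies between the averages of $r$ over $[s,(1+\varepsilon)s]$ and $[(1-\varepsilon)s,s]$. Both averages are $(1+O(\varepsilon)+o(1))\sqrt{s^{-1}\log s}$.
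\end{proof}

\end{document}
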